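\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Ag}{\mathfrak A}
\newcommand{\KA}{K\langle A\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Card}{Card}

\title{Operations on completely reducible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rational set of words is completely reducible over a field if its syntactic algebra is semisimple. We characterize these sets by operations on sets, in every characteristic, which answers a question of Perrin. In characteristic zero, they are the sets obtained from group sets by substitutions of return words, proper differences and unions of constant multiplicity. In characteristic $p$, one starts from the completely reducible group sets, and the last operation is replaced by disjoint union and a $p$-fold symmetric difference. On the way, we prove that over any field the completely reducible sets are the linear combinations of completely reducible birecurrent sets. In characteristic zero, we show that integer coefficients suffice for recurrent sets, whereas arbitrary denominators are needed for irreducible sets.
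\end{abstract}

\tableofcontents

\section{Introduction}

Reutenauer attached to each formal series its syntactic algebra~\cite{R80}. A rational set of words is called completely reducible when the syntactic algebra of its characteristic series is semisimple. In characteristic zero, Maschke's theorem gives a first family of examples, the group sets, that is, the sets recognized by finite groups. Two further families are the submonoids generated by rational bifix codes~\cite{R81} and the rational cyclic sets~\cite{BR90}.

Perrin extended the result on bifix codes to the birecurrent sets, those for which both the set and its reversal have a strongly connected minimal automaton. His main theorem states that these sets are completely reducible in characteristic zero~\cite[Theorem 5.2]{P13}. Dolce, Perrin, Restivo, Reutenauer and Rindone then proved that a rational set is completely reducible over $\Q$ if and only if its characteristic series is a $\Q$-linear combination of characteristic series of birecurrent sets~\cite[Theorem 4.3.4]{D18}.

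In the introduction of~\cite{P13}, Perrin asks for a characterization by operations on sets of words, and points out that it has to depend on the characteristic. The theorem of~\cite{D18} leaves this question open, since it concerns characteristic zero only and its partial sums are series rather than sets. One difficulty is that completely reducible sets are closed neither under union nor under intersection~\cite{P13}.

Our main result answers the question for all fields (Theorem~\ref{thMain}). The completely reducible sets form the smallest family which contains the completely reducible group sets and is closed under four operations. Three of them are independent of the field: disjoint union, proper difference, and substitution of return words for letters. The fourth is the union of constant multiplicity in characteristic zero, and a $p$-fold symmetric difference in characteristic $p$. It cannot be omitted (Corollary~\ref{corSharp}). In characteristic zero all group sets are completely reducible. In characteristic $p$, those which are can be read off from the radical of the group algebra.

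The proof has three ingredients. First, birecurrent sets come from group sets by one substitution (Proposition~\ref{propBirec}). Second, over any field, a completely reducible set is a linear combination of \emph{completely reducible} birecurrent sets (Theorem~\ref{thSpan}). This extends the theorem of~\cite{D18} to positive characteristic, where splitting a series into its level sets no longer preserves complete reducibility and we pass to a covering automaton instead. Third, a linear relation between sets can be carried out by operations on sets, using disjoint copies of their pieces (Proposition~\ref{propLinear}). The last step may use one additional letter. No such letter is needed for a thin set on at least two letters, and we do not know whether it can be avoided for the other sets.

We also determine whether denominators are needed in characteristic zero. It is conjectured in~\cite[Section 4.3]{D18} that a particular irreducible set is not an integer combination of birecurrent sets. We prove that every recurrent completely reducible set is such a combination (Theorem~\ref{thRec}). Thus the conjectured property fails for any set obtained by changing the terminal states of the minimal automaton of a birecurrent set, as soon as it is completely reducible. On the other hand, we construct for each $n$ an irreducible set which does require the denominator $n$ (Theorem~\ref{thDen}).

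Section~\ref{secPrel} fixes the terminology and gives a test for complete reducibility. Section~\ref{secBirec} describes the birecurrent sets, and Section~\ref{secSpan} deals with their linear combinations over an arbitrary field. The main result is proved in Section~\ref{secMain}. Integer coefficients are the subject of Section~\ref{secInt}.

\section{Automata and syntactic algebras}\label{secPrel}

The first two parts of this section collect definitions and standard facts, for which we refer to~\cite{BPR,BR11,P13}. The third contains the test used in Section~\ref{secBirec}.

\subsection{Words and automata}

Alphabets are finite and possibly empty, and $1$ denotes the empty word. The \emph{residuals} of $X\subset A^*$ are the sets $u^{-1}Xv^{-1}=\{w\mid uwv\in X\}$. We write $F(X)$ for the set of factors of words of $X$. The set $X$ is \emph{thin} in $A^*$ if $F(X)\ne A^*$. A finite union of thin sets is thin. A \emph{group set} is a set $\varphi^{-1}(P)$, where $\varphi$ is a morphism from a free monoid $C^*$ onto a finite group $G$ and $P\subset G$. In particular $\{1\}$ is a group set, on the empty alphabet.

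Automata $(Q,i,T)$ are finite and deterministic, with partial transitions $q\mapsto q\cdot w$. The \emph{rank} of $w$ is $\Card(Q\cdot w)$. We shall often use the following fact: if $x$ has minimal nonzero rank, then any word is either nowhere defined on $Q\cdot x$, or everywhere defined and injective on it.

A nonempty rational set $X$ is \emph{recurrent} if its minimal trim automaton is strongly connected. This means that whenever $u^{-1}X\ne\emptyset$ there is a $v$ with $(uv)^{-1}X=X$. It holds as soon as some strongly connected automaton recognizes $X$. The set $X$ is \emph{birecurrent} if $X$ and its reversal are recurrent. Taking a residual only changes the initial and terminal states, so a nonempty residual of a birecurrent set is birecurrent.

\subsection{Completely reducible series}

Let $K$ be a field of characteristic $p\ge0$. A series is a map $w\mapsto(S,w)$ from $A^*$ to $K$, which we extend linearly to the free algebra $\KA$. Its \emph{syntactic algebra} is $\Ag_S=\KA/I_S$, where
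\[
I_S=\{f\in\KA\mid (S,ufv)=0\text{ for all }u,v\in A^*\}.
\]
The \emph{syntactic representation} is the faithful action of $\Ag_S$ on the space $V_S$ spanned by the series $S\cdot u:w\mapsto(S,uw)$. The series $S$ is \emph{completely reducible} if $\Ag_S$ is finite dimensional and semisimple (possibly zero). Equivalently, $V_S$ is a finite direct sum of finite dimensional irreducible modules. The series is \emph{irreducible} if there is exactly one summand.

These terms apply to a rational set $X$ through its characteristic series $\underline X$. A linear combination of sets means a linear combination of their characteristic series.

A series is completely reducible as soon as it vanishes on an ideal $I$ such that $\KA/I$ is finite dimensional and semisimple. Linear combinations and residuals of completely reducible series are completely reducible~\cite[Section 4]{P13}.

For a set, complete reducibility depends only on $p$. Indeed, the syntactic algebra over $K$ comes by extension of scalars from the one over the prime field, which is perfect. Complete reducibility and birecurrence are also unaffected by enlarging the alphabet, since the new letters act as zero. Accordingly, a family of sets may contain sets on any finite alphabets, unless one alphabet is specified.

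\subsection{Multiplicative maps}

Let $x$ be a word. We say that a map $\nu$ from $A^*$ into a semigroup is \emph{$x$-multiplicative} if it takes finitely many values, each of them on a rational set, and if
\[
\nu(uxv)=\nu(u)\nu(v)\qquad(u,v\in A^*).
\]
Like the proof in~\cite{R81} for bifix codes, the next proof works with the radical.

\begin{proposition}\label{propTest}
Let $\nu$ be an $x$-multiplicative map whose values span a semisimple $K$-algebra $\mathfrak B$. For every linear form $\pi$ on $\mathfrak B$, the series $\pi\circ\nu$ is completely reducible.
\end{proposition}

\begin{proof}
Extend $\nu$ linearly, and let $I$ be the ideal of all $f$ such that $\nu(ufv)=0$ for all words $u,v$. It has finite codimension, since it contains the intersection of the ideals $I_S$ of the fibers of $\nu$. Let $J/I$ be the radical of $\KA/I$, and choose $k$ with $J^k\subset I$. The space $\nu(J)$ is an ideal of $\mathfrak B$, because $\nu(f)\nu(g)=\nu(fxg)$ for all polynomials $f,g$. For $f_1,\ldots,f_k\in J$ we have
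\[
\nu(f_1)\cdots\nu(f_k)=\nu(f_1xf_2\cdots xf_k)=0.
\]
Hence $\nu(J)=0$. Since $J$ is an ideal, this gives $J=I$. Thus $\KA/I$ is semisimple, and $\pi\circ\nu$ vanishes on $I$.
\end{proof}

\section{Birecurrent sets}\label{secBirec}

We first define return substitutions. We then show that they produce the birecurrent sets from the group sets, and determine the fields over which a given birecurrent set is completely reducible.

\subsection{Return substitutions}

Let $x\in A^+$. The words $r$ such that $xr$ ends with $x$ form a right unitary submonoid of $A^*$ containing $A^*x$. It is generated by a rational prefix code $R_x$, whose elements are the \emph{return words} to $x$. Coding by return words is a classical device, see~\cite{Du98}.

A \emph{return substitution} consists of a word $x\in A^+$ and of pairwise disjoint nonempty rational sets $\sigma(c)\subset R_x$, indexed by the letters $c$ of an alphabet $C$. Put $\sigma(c_1\cdots c_n)=\sigma(c_1)\cdots\sigma(c_n)$. The \emph{image} of $L\subset C^*$ under the return substitution is
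\[
\sigma(L)x^{-1}=\{w\in A^*\mid wx\in\sigma(L)\}.
\]
It is rational if $L$ is rational.

\begin{example}
For $A=\{a,b\}$ and $x=ba$, we have $R_x=a^*b^+a$. With $\sigma(c)=a^*ba$, the image of $c^*$ is $(a^*ba)^*a^*=\{a,ba\}^*$.
\end{example}

Since $R_x$ is a code, there is at most one word $\tau(w)\in C^*$ such that $wx\in\sigma(\tau(w))$, and the image of $L$ is $\tau^{-1}(L)$. The factorization $(ux)r(vx)$ shows that
\begin{equation}\label{eqTau}
\tau(uxrv)=\tau(u)\,z\,\tau(v)\qquad(z\in C^*,\ r\in\sigma(z)),
\end{equation}
each side being defined exactly when the other is. Moreover, the values of $\tau$ form an ideal of $C^*$, if there are any. Indeed, for $r\in\sigma(c)$, both $rwx$ and $wxr$ end with $x$. When we compose $\tau$ with another map, we give the result the value $0$ wherever $\tau$ is undefined.

\begin{proposition}\label{propSubst}
Over any field, the image of a completely reducible set under a return substitution is completely reducible.
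\end{proposition}

\begin{proof}
Let $\psi:C^*\to\Ag_{\underline L}$ be the canonical morphism. Its image is finite, being the syntactic monoid of $L$. By~\eqref{eqTau} with $z=r=1$, the map $\psi\circ\tau$ is $x$-multiplicative. Its values span an ideal of the semisimple algebra $\Ag_{\underline L}$, and such an ideal is a semisimple algebra. Apply Proposition~\ref{propTest} to the linear form induced by $\underline L$.
\end{proof}

\subsection{Presentations}

A \emph{presentation} of $X\subset A^*$ is a tuple $(x,\nu,G,P)$, where $G$ is a finite group, $P\subset G$, and $\nu:A^*\to G\cup\{0\}$ is an $x$-multiplicative map which takes every value in $G$ and satisfies $X=\nu^{-1}(P)$. The surjectivity is no restriction for nonempty $X$: the nonzero values of an $x$-multiplicative map into $G\cup\{0\}$ form a subgroup, which can replace $G$. If $d=\Card(G)$ and $\nu(w)\neq0$, then
\begin{equation}\label{eqPower}
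\nu((wx)^du)=\nu(u)=\nu(u(xw)^d)\qquad(u\in A^*).
\end{equation}

In the next statement, the equivalence of (i) and (ii) is essentially~\cite[Theorem 3.2.1]{D18}, and (iv) is a variant of the description by the Suschkevitch group in~\cite[Section 5.3]{P13}.

\begin{proposition}\label{propBirec}
For a nonempty set $X$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $X$ is birecurrent.
\item[\rm(ii)] $X$ is recognized by a strongly connected automaton $(Q,i,T)$ in which $T=\{q\mid q\cdot t\in T_0\}$ for some $T_0\subset Q$ and some word $t$ of minimal nonzero rank.
\item[\rm(iii)] $X$ is a group set, or the image of a group set under a return substitution.
\item[\rm(iv)] $X$ has a presentation.
\end{enumerate}
The image of a birecurrent set under a return substitution is birecurrent or empty.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Take the minimal automaton. Since it is trim, some $w\in X$ has minimal nonzero rank. The reversal of $X$ is recurrent, so $Xt^{-1}=X$ for some $t=uw$. Then $t$ has minimal nonzero rank and $T=\{q\mid q\cdot t\in T\}$.

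(ii)$\Rightarrow$(iii). If there are no edges, then $X=\{1\}$. Otherwise, choose a nonempty word $y$ leading some state of $Q\cdot t$ to $i$, and set $x=ty$ and $I=Q\cdot x$. Then $i\in I$, and $y$ induces a bijection from $Q\cdot t$ onto $I$. Hence $X=\{w\mid i\cdot wx\in T_1\}$ for some $T_1\subset I$. For $r\in R_x$ we have $I\cdot r=Q\cdot xr\subset I$, so $r$ induces on $I$ either the empty map or a permutation. Let $C$ be the set of permutations obtained, regarded as an alphabet, and let $\sigma(c)$ be the set of $r\in R_x$ inducing $c$. Then $X$ is the image of the group set formed of the words on $C$ whose product sends $i$ into $T_1$.

(iii)$\Rightarrow$(iv). A group set has a presentation with $x=1$. If $L$ has a presentation $(z,\nu,G,P)$ and $r\in\sigma(z)$, then $\nu\circ\tau$ is $xr$-multiplicative by~\eqref{eqTau}. So the image of $L$, if nonempty, has a presentation. This argument also gives the last assertion.

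(iv)$\Rightarrow$(i). The set $X$ is rational. If $u^{-1}X\ne\emptyset$, choose $w=uv\in X$. By~\eqref{eqPower}, the word $(wx)^d$, which begins with $u$, satisfies $((wx)^d)^{-1}X=X$. Thus $X$ is recurrent, and so is its reversal by symmetry.
\end{proof}

\subsection{Dependence on the field}

A subset $P$ of a finite group $G$ is \emph{admissible} over $K$ if its characteristic function $1_P$, extended linearly, vanishes on the radical of $K[G]$. When $p$ does not divide $\Card(G)$, and in particular when $p=0$, every subset is admissible by Maschke's theorem. The following criterion therefore contains~\cite[Theorem 5.2]{P13}. It is close to the condensation theorem~\cite[Theorem 2.2]{P13}.

\begin{proposition}\label{propAdm}
A set $X$ with a presentation $(x,\nu,G,P)$ is completely reducible over $K$ if and only if $P$ is admissible over $K$.
\end{proposition}

\begin{proof}
Let $J$ be the radical of $K[G]$. If $P$ is admissible, apply Proposition~\ref{propTest} with $\mathfrak B=K[G]/J$.

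Conversely, let $X$ be completely reducible. Each element of $J$ is $\nu(f)$ for some polynomial $f$. If $J^k=0$, then for all words $u_0,\ldots,u_k$,
\[
\nu(u_0\,xfx\,u_1\cdots xfx\,u_k)=\nu(u_0)\nu(f)\nu(u_1)\cdots\nu(f)\nu(u_k)=0.
\]
So $xfx$ generates a nilpotent ideal of $\Ag_{\underline X}$, whence $xfx\in I_{\underline X}$. Choosing $w$ with $\nu(w)=1$, we get $1_P(\nu(f))=(\underline X,wxfxw)=0$.
\end{proof}

\begin{corollary}\label{corBirec}
A completely reducible birecurrent set is a completely reducible group set, or the image of one under a return substitution.
\end{corollary}

\begin{proof}
If $X$ is not a group set, write $X=\tau^{-1}(L)$ with $L=\varphi^{-1}(P)$ and $\varphi:C^*\to G$ surjective. The values of $\tau$ form an ideal of $C^*$, so $\varphi\circ\tau$ takes every value in $G$. Hence $X$ and $L$ have presentations with the same pair $(G,P)$, and Proposition~\ref{propAdm} applies to both.
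\end{proof}

\begin{example}\label{exMod}
In characteristic $p>0$, the birecurrent set $(a^p)^*$ is not completely reducible. Here $G$ is cyclic of order $p$ and $P=\{1\}$, and the radical contains $1-g$ for every $g\in G$.
\end{example}

\section{Linear combinations over an arbitrary field}\label{secSpan}

This section proves the following result. For $p=0$ it is the theorem of~\cite{D18} quoted in the introduction.

\begin{theorem}\label{thSpan}
Let $K$ be any field. A rational set $X$ is completely reducible if and only if it is a linear combination of completely reducible birecurrent sets. These sets can be chosen inside $F(X)$, and the coefficients in the prime field.
\end{theorem}

Example~\ref{exMod} shows that one cannot allow all birecurrent sets. We may assume that $K$ is a prime field, and we do so throughout the section. In the first part we attach a group and a graph to an irreducible representation. In the second we build a covering of this graph, and in the third we conclude.

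\subsection{The graph of an irreducible representation}

Let $\mu:A^*\to\End(V)$ be a finite dimensional irreducible representation with finite image, acting on the right. Fix a word $x$ such that the linear map $\mu(x)$ has minimal nonzero rank, and put $W=V\mu(x)$. Each restriction $\mu(w)|_W$ is zero or injective.

The map $\nu(w)=\mu(wx)|_W$ is $x$-multiplicative, with values in $GL(W)\cup\{0\}$. For a nonzero $v\in W$, the vectors $v\mu(w)$ span $V$, so the vectors $v\nu(w)$ span $W$. Hence the nonzero values of $\nu$ form a finite group $G$ acting faithfully and irreducibly on $W$. This is the usual condensation argument, compare~\cite[Proposition 2.1]{P13}.

Let $Q$ be the set of nonzero maps $\mu(w)|_W:W\to V$. Draw an edge labeled $a$ from $q$ to $q\mu(a)$ whenever $q\mu(a)\ne0$, and call $E$ the set of edges. We regard $G$ as a subset of $Q$.

This graph is strongly connected. Indeed, every vertex is accessible from $1\in G$. By irreducibility, for each $q$ some $q\mu(vx)$ is nonzero. It then lies in $G$, and $1$ is accessible from every element of $G$.

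Finally, $G$ acts on the labeled graph by $q\mapsto gq$. The action is free on $Q$, because the maps $q$ are injective, and therefore it is free on $E$.

\subsection{A covering}

\begin{lemma}\label{lemCover}
Let $\lambda\in W$, let $\gamma$ be a linear form on $W$, and put $f(g)=\lambda g\gamma$ for $g\in G\cup\{0\}$. The series $f\circ\nu$ is a linear combination of completely reducible birecurrent sets contained in $\nu^{-1}(G)$.
\end{lemma}

\begin{proof}
If $p$ does not divide $\Card(G)$, the sets $\nu^{-1}(g)$ will do, by Propositions~\ref{propBirec} and~\ref{propAdm}. Assume from now on that $K=\Z/p\Z$ and that $p$ divides $\Card(G)$.

\emph{Weights on the edges.} Suppose that no vertex has two outgoing edges. Then the graph is a cycle and $G$ is cyclic. The vectors fixed by its Sylow $p$-subgroup form a nonzero invariant subspace, which is all of $W$. This contradicts faithfulness. Hence $\Card(E)>\Card(Q)$.

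The real cycle space $H$ of the graph fits in an exact sequence of $G$-modules
\[
0\to H\to\R^E\to\R^Q\to\R\to0 .
\]
So $\dim H\ge2$. An element $g\ne1$ has trace $0$ on $\R^E$ and on $\R^Q$, hence trace $1$ on $H$, as in Gasch\"utz's description of relation modules~\cite{G54}. Thus $g$ acts nontrivially on $H$. Since the graph is strongly connected, $H$ is spanned by the closed paths at the vertex $1$. For each $g\ne1$ there is therefore such a path $c_g$ with $gc_g\ne c_g$ in $\R^E$.

Choose $h:E\to\Z$, extended additively to paths, such that all the differences $h(gc_g)-h(c_g)$ are nonzero. Choose a prime $\ell>p$ dividing none of them.

\emph{The sets.} Let the letters act on $Q\times\Z/\ell\Z$ as follows. If $e$ is an edge labeled $a$ from $q$ to $q'$, then $(q,t)\cdot a=(q',t+h(e))$. Let $\nu'(w)$ be the map induced by $wx$ on $\Omega=G\times\Z/\ell\Z$. It is the empty map, written $0$, if $\nu(w)=0$. Otherwise it is a permutation of the form $(g,t)\mapsto(g\nu(w),t+t_g)$. The map $\nu'$ is $x$-multiplicative. Its nonzero values form a group $G'$, and $\nu'(w)\mapsto\nu(w)$ is a morphism $\rho$ from $G'$ onto $G$.

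Let $\hat f(g)\in\{0,\ldots,p-1\}$ represent $f(g)$. For $s\in\Z/\ell\Z$, put
\begin{gather*}
\Omega_s=\{(g,s+j)\mid g\in G,\ 0\le j<\hat f(g)\},\\
P_s=\{g'\in G'\mid(1,0)g'\in\Omega_s\},\qquad Y_s=\nu'^{-1}(P_s).
\end{gather*}
A point $(g,t)$ lies in exactly $\hat f(g)$ of the sets $\Omega_s$. Hence $\sum_s\underline{Y_s}=f\circ\nu$. Each $Y_s$ is birecurrent or empty, and is contained in $\nu^{-1}(G)$. By Proposition~\ref{propAdm}, it remains to show that $P_s$ is admissible.

\emph{Admissibility.} Let $K'=K(\zeta)$, where $\zeta$ is a primitive $\ell$-th root of unity. The group $G'$ acts on functions $\xi:\Omega\to K'$ by $(g'\xi)(\omega)=\xi(\omega g')$. For $k\in\Z/\ell\Z$ and $g\in G$, let $U_{k,g}$ be the line spanned by the function equal to $\zeta^{kt}$ at $(g,t)$ and to $0$ outside $\{g\}\times\Z/\ell\Z$. The space of functions is the direct sum of the invariant subspaces $U_k=\bigoplus_gU_{k,g}$, and $G'$ permutes transitively the lines $U_{k,g}$ of each $U_k$.

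We claim that $U_k$ is irreducible for $k\ne0$. The normal subgroup $N=\ker\rho$ acts on each $U_{k,g}$ by a character. For $g\ne1$, the label $u$ of $c_g$ acts on $\Omega$ by
\[
(g_1,t)\mapsto(g_1,t+h(g_1c_g)).
\]
This permutation equals $\nu'(uw)\nu'(w)^{-1}$ for any $w$ with $\nu(w)\ne0$, so it lies in $N$. By the choice of $\ell$, it acts on $U_{k,1}$ and $U_{k,g}$ by different scalars. Normality and transitivity imply that the characters of $N$ on the lines $U_{k,g}$ are pairwise distinct. An invariant subspace of $U_k$ is thus a sum of such lines, and the claim follows from transitivity.

The component in $U_0$ of the characteristic function of $\Omega_s$ is its average over $t$, namely $(g,t)\mapsto f(g)/\ell$. Calling $\xi_k$ the other components, we obtain
\[
1_{P_s}(g')=\frac1\ell\,\lambda\rho(g')\gamma+\sum_{k\ne0}(g'\xi_k)(1,0).
\]
The radical of $K[G']$ annihilates the irreducible module $W$. It spans a nilpotent ideal of $K'[G']$, so it also annihilates $U_k$ for $k\ne0$. Hence $1_{P_s}$ vanishes on it.
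\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thSpan}]
The condition is sufficient, since linear combinations preserve complete reducibility. Conversely, let $X$ be completely reducible. Then $\underline X$ is a sum of series $w\mapsto\lambda\mu(w)\gamma$, where $\mu$ runs over the irreducible summands of the syntactic representation. Each $\mu$ has finite image and vanishes outside $F(X)$.

Fix one such series and use the notation above. The vectors $\lambda'\mu(u)$ with $\lambda'\in W$ span $V$. The forms $\mu(vx)\gamma'$, with $\gamma'$ a linear form on $W$, span the dual of $V$, because their common kernel is a proper invariant subspace. So our series is a sum of series
\[
w\mapsto\lambda'\mu(uwvx)\gamma'=\lambda'\nu(uwv)\gamma' .
\]
By Lemma~\ref{lemCover}, each of them is a linear combination of sets $u^{-1}Yv^{-1}$, where $Y\subset F(X)$ is birecurrent and completely reducible. The nonempty residuals of $Y$ have the same three properties.
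\end{proof}

\section{A characterization by operations on sets}\label{secMain}

We state the main result in the first part. The second part shows how to carry out a linear relation with sets, and the third completes the proof.

\subsection{Main result}

Besides return substitutions, we use the following operations.
\begin{itemize}
\item The \emph{disjoint union} $X\cup Y$, defined when $X\cap Y=\emptyset$.
\item The \emph{proper difference} $X\setminus Y$, defined when $Y\subset X$.
\item The \emph{uniform union} $X_1\cup\cdots\cup X_n$, defined when every word of the union lies in $X_j$ for the same number $k\geq 1$ of indices $j$. We call $k$ the \emph{multiplicity}.
\item For a prime $p$, the \emph{$p$-fold symmetric difference} $(X_1\cup\cdots\cup X_p)\setminus Y$, defined when $X_i\cap X_j=Y$ for all $i\ne j$.
\end{itemize}

\begin{theorem}\label{thMain}
Let $K$ be a field of characteristic $p$.
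\begin{enumerate}
\item[\rm(i)] If $p=0$, the completely reducible sets form the smallest family containing the group sets and closed under return substitution, proper difference and uniform union.
\item[\rm(ii)] If $p>0$, they form the smallest family containing the group sets $\varphi^{-1}(P)$ with $P$ admissible, and closed under return substitution, proper difference, disjoint union and $p$-fold symmetric difference.
\end{enumerate}
\end{theorem}

In (i), disjoint unions are the uniform unions of multiplicity $1$. For $p=2$, the last three operations in (ii) are instances of the ordinary symmetric difference, so the operations need no side condition on their arguments.

\subsection{Copies of a thin set}

In this part, $A$ has at least two letters. A set is called \emph{elementary} if it has a presentation with trivial group. A nonempty elementary set is birecurrent, and it is completely reducible over every field.

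\begin{lemma}\label{lemCopy}
Let $D,E\subset A^*$ be thin, with $D$ rational and nonempty. There is a nonempty thin rational set $D'$, disjoint from $D\cup E$, such that $D\cup D'$ is elementary.
\end{lemma}

\begin{proof}
Choose $y\notin F(D\cup E)$ and two letters $a\ne b$. The word $z=a^{|y|+1}byb$ is unbordered, so $uz\in R_z$ whenever $z$ is not a factor of $u$. In particular $Dz\subset R_z$ and $yz\in R_z\setminus Dz$.

Put $D'=(Dz)^+D$. Then $D\cup D'=(Dz)^*z^{-1}$ is the image of $c^*$ under the return substitution $\sigma(c)=Dz$, so it is elementary. Every word of $D'$ has $y$ as a factor, so $D'$ does not meet $D\cup E$. Two consecutive occurrences of $z$ in a word of $D'$ are separated by a word of $D$. Hence $zyz\notin F(D')$, and $D'$ is thin.
\end{proof}

Modulo elementary sets, $D'$ is the opposite of $D$. Applying the lemma twice therefore gives a copy of $D$ away from any prescribed thin set.

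\begin{proposition}\label{propLinear}
Let $\F$ be a family of subsets of $A^*$ which contains the elementary sets and is closed under disjoint union and proper difference. Let $X,X_1,\ldots,X_n$ be thin rational sets, with $X_1,\ldots,X_n\in\F$, and let $S$ be an integer combination of the $\underline{X_i}$, computed in $\Z$. Then $X\in\F$ in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $\underline X=S$.
\item[\rm(b)] $k\underline X=S$ with $k\ge1$, and $\F$ is closed under uniform unions of multiplicity $k$.
\item[\rm(c)] $\underline X\equiv S\pmod p$, and $\F$ is closed under $p$-fold symmetric difference.
\end{enumerate}
\end{proposition}

\begin{proof}
Partition $X\cup X_1\cup\cdots\cup X_n$ into nonempty rational sets $D_1,\ldots,D_m$ in such a way that $X$ and each $X_i$ are unions of classes. We apply Lemma~\ref{lemCopy} repeatedly, each time taking for $E$ the union of the classes and of the finitely many sets already built. Applied once to each $D_j$, it gives a set $N_j$. Applied again and again to each $N_j$, it gives sets $D_{j,1},D_{j,2},\ldots$ Put $D_{j,0}=D_j$. The sets $N_j$ and $D_{j,l}$ are nonempty and pairwise disjoint, and
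\[
N_j\cup D_{j,l}\in\F\qquad(1\le j\le m,\ l\ge0).
\]

Call \emph{configuration} a finite union $Z$ of sets $D_{j,l}$. Its \emph{type} is the vector of $\N^m$ whose $j$-th entry is the number of indices $l$ such that $D_{j,l}\subset Z$. If $Z\in\F$ contains $D_{j,l}$ but not $D_{j,l'}$, then
\[
\bigl(Z\cup(N_j\cup D_{j,l'})\bigr)\setminus(N_j\cup D_{j,l})
\]
is obtained by a disjoint union and a proper difference. It is the configuration $Z$ with $D_{j,l}$ replaced by $D_{j,l'}$. It follows that the membership of a configuration in $\F$ depends only on its type.

Let $\Gamma$ be the set of types of the configurations in $\F$. It contains $0$. Any two types are realized by disjoint configurations, and two types $v\le v'$ by nested ones. So $\Gamma$ is closed under sums and under those differences which lie in $\N^m$. Consequently, every vector of $\N^m$ which is an integer combination of elements of $\Gamma$ belongs to $\Gamma$. The $X_i$ are configurations with types in $\Gamma$, and we must prove that the type $v$ of $X$ is in $\Gamma$.

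This is now clear in case (a). In case (b) we know that $kv\in\Gamma$. Take $k+1$ disjoint configurations of type $v$. The $k+1$ unions of $k$ of them belong to $\F$, and they form a uniform union of multiplicity $k$. Hence $(k+1)v\in\Gamma$, and $v\in\Gamma$ by difference.

In case (c), the $p$-fold symmetric difference of the sets $N_j\cup D_{j,l}$, for $0\le l<p$, is a configuration whose type is $p$ times the $j$-th unit vector. These $m$ vectors are thus in $\Gamma$. Again $v$ is an integer combination of elements of $\Gamma$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thMain}]
Let $\F$ be the smallest family in the statement. Its generators are completely reducible by Proposition~\ref{propAdm}. Return substitutions preserve complete reducibility by Proposition~\ref{propSubst}. Each of the other operations yields a $K$-linear combination of its arguments. In particular, a uniform union is $\frac1k\sum\underline{X_j}$ in characteristic zero, and a $p$-fold symmetric difference is $\sum\underline{X_j}$ in characteristic $p$. So all members of $\F$ are completely reducible.

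Conversely, by Corollary~\ref{corBirec}, the family $\F$ contains every completely reducible birecurrent set. It contains the empty set too, hence every elementary set. Let $X\subset A^*$ be completely reducible. Enlarge $A$ if necessary, so that it has at least two letters and $X$ is thin. By Theorem~\ref{thSpan}, the set $X$ is a combination over the prime field of rational sets $X_i\in\F$ contained in $F(X)$, and these are thin. Proposition~\ref{propLinear} gives $X\in\F$, by case (b) if $p=0$ and by case (c) if $p>0$.
\end{proof}

Case (a), applied in the same way after enlarging the alphabet, gives the following.

\begin{corollary}
A rational set is an integer combination of birecurrent sets if and only if it can be obtained from birecurrent sets by disjoint unions and proper differences.
\end{corollary}

\section{Integer coefficients}\label{secInt}

In this section $K=\Q$, except in the last corollary. The first part shows that denominators can be avoided for recurrent sets, without changing the alphabet. The second shows that they cannot be avoided in general.

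\subsection{Recurrent sets}

The next result applies, for instance, to the submonoid generated by any rational prefix code.

\begin{theorem}\label{thRec}
A recurrent set $X\subset A^*$ is completely reducible if and only if it is a finite disjoint union of proper differences $Y\setminus Z$, where $Y$ and $Z$ are finite disjoint unions of birecurrent subsets of $A^*$. In particular, it is then an integer combination of birecurrent sets.
\end{theorem}

The proof turns a fractional relation between sets of states into an integral one in a finite covering. The same principle is used for graph covers in coding theory~\cite{VK05}. We illustrate it first.

\begin{example}
Let $A=Q=\Z/3\Z$, with $q\cdot a=a$ for $a\ne q$. Let $X$ be the set recognized with $0$ as initial and only terminal state. Each letter $a$ has rank $1$, and taking its domain as set of terminal states gives a birecurrent set $X_a$. We have $2\underline X=\underline{X_1}+\underline{X_2}-\underline{X_0}$.

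On $Q\times\Z/2\Z$, set $(q,t)\cdot a=(a,t+1)$ if $a=q+1$, and $(q,t)\cdot a=(a,t)$ if $a=q-1$. Take $(0,0)$ as initial state. The sets of terminal states
\[
\{(2,1),(1,0)\},\qquad\{(0,0),(2,1)\},\qquad\{(1,0),(0,1)\}
\]
are preimages of single states under the letters $0,1,2$, which have minimal nonzero rank. They define birecurrent sets $Y_0,Y_1,Y_2$, and $\underline X=\underline{Y_1}+\underline{Y_2}-\underline{Y_0}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thRec}]
The condition is sufficient by Proposition~\ref{propAdm}. Conversely, let $X$ be recurrent and completely reducible, with minimal automaton $(Q,i,T)$. If no state has two outgoing edges, the automaton is a cycle or a single state. The sets recognized by $(Q,i,\{t\})$, for $t\in T$, are then birecurrent and partition $X$. We assume from now on that some state has two outgoing edges.

\emph{A relation between sets of states.} Words act on functions $\xi:Q\to\Q$ by $(w\xi)(q)=\xi(q\cdot w)$, with value $0$ if $q\cdot w$ is undefined. Let $E$ be the span of the functions $w1_T$. All states are accessible, so $I_{\underline X}$ annihilates $E$, and $E$ is completely reducible. The functions $y\xi$, with $\xi\in E$ and $y$ of minimal nonzero rank, span an invariant subspace $E_0$. An invariant complement of $E_0$ is annihilated by all such $y$. It is zero, because every state is in the image of some such $y$. Thus $1_T\in E_0$.

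It follows that $1_T$ is a combination of characteristic functions of nonempty sets $\{q\mid q\cdot y=r\}$, with $y$ of minimal nonzero rank. Appending to $y$ a word which leads from $r$ to $i$, we may take $r=i$. After clearing denominators and repeating terms, we get
\[
n1_T=\sum_{j\in J_+}1_{U_j}-\sum_{j\in J_-}1_{U_j},\qquad U_j=\{q\mid q\cdot x_j=i\}\ne\emptyset,
\]
where $n\ge1$, the finite sets $J_+$ and $J_-$ are disjoint, and each $x_j$ has minimal nonzero rank.

For $q\in Q$, let $n_+(q)$ be the number of $j\in J_+$ with $q\in U_j$. Assign to these indices the numbers $o_j(q)=0,\ldots,n_+(q)-1$, one to each. In the same way, assign to the indices $j\in J_-$ with $q\in U_j$ the numbers $o_j(q)=n1_T(q),\ldots,n_+(q)-1$. The relation above says that there are just enough of them. Put $o_j(q)=0$ for $q\notin U_j$, and let $N=n\Card(J_+)$.

\emph{Markers.} Call \emph{loop} a word $w$ such that $i\cdot w=i$. There are two loops $z_1,z_2$, neither of which is a prefix of the other. Products of $z_1z_2$ and $z_2z_1$ give arbitrarily many loops of equal length. Fix a nonempty loop $u$. The infinite word $u^\omega$ has at most $|u|$ factors of each length, so some loop $v$ is not one of its factors. Then $v$ has a last occurrence in $vu^\omega$. Let $m$ be the prefix of $vu^\omega$ ending with this occurrence.

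Choose distinct loops $c_j$ of equal length, for $j\in J_+\cup J_-$, and define the \emph{markers} $y_j=x_jc_jm$. Choose a word $s$, at least as long as every marker, such that $ms\in vu^*$. Put $i'=i\cdot m$. Then $i'\cdot s=i$, each $y_j$ has minimal nonzero rank, and $U_j=\{q\mid q\cdot y_j=i'\}$.

A word has at most one marker as a suffix, by the choice of the $c_j$. Moreover, in a product $(wy_j)(sw')$, no occurrence of a marker straddles the cut between the two factors. Such an occurrence would end inside $s$, and would give an occurrence of $v$ in $ms$ ending after $m$.

\emph{The covering.} When $q\cdot w$ is defined, define $h_q(w)\in\Z/N\Z$ recursively by $h_q(1)=0$ and
\[
h_q(w)=\begin{cases}
h_q(w')+o_j(q\cdot w')&\text{if }w=w'y_j,\\
h_q(w')&\text{if $w=w'a$, $a\in A$, and no marker is a suffix of $w$.}
\end{cases}
\]
A finite automaton computes $h_q$ by remembering the last $|s|$ letters, together with the corresponding states and values of $h_q$. If no marker straddles the cut in $w_1w_2$, an induction on $|w_2|$ gives
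\begin{equation}\label{eqCocycle}
h_q(w_1w_2)=h_q(w_1)+h_{q\cdot w_1}(w_2).
\end{equation}

Let $\nu_j(w)$ be the partial map
\[
(q,t)\mapsto(q\cdot swy_j,\ t+h_q(swy_j))
\]
of $(Q\cdot y_j)\times\Z/N\Z$ into itself. It is empty or a permutation, since $y_j$ has minimal nonzero rank. Applying~\eqref{eqCocycle} to $(sw_1y_j)(sw_2y_j)$ shows that $\nu_j$ is $y_js$-multiplicative. Put $H(w)=h_{i'}(sw)$. By Proposition~\ref{propBirec}, for each $t\in\Z/N\Z$ the set
\begin{align*}
Y_{j,t}&=\{w\mid(i',0)\nu_j(w)=(i',t)\}\\
&=\{w\mid i\cdot w\in U_j,\ H(w)+o_j(i\cdot w)=t\}
\end{align*}
is birecurrent or empty.

\emph{Conclusion.} Fix $t$, and represent $t-H(w)$ by an integer in $[0,N)$. The sets $Y_{j,t}$ with $j\in J_+$ are disjoint. Their union consists of the words $w$ such that $i\cdot w$ is defined and $t-H(w)<n_+(i\cdot w)$. The sets $Y_{j,t}$ with $j\in J_-$ are also disjoint. Their union consists of those among the preceding words which satisfy $t-H(w)\ge n1_T(i\cdot w)$. The difference of the two unions is
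\[
\{w\in X\mid 0\le t-H(w)<n\}.
\]
For $t=0,n,2n,\ldots,N-n$, these sets partition $X$.
\end{proof}

\subsection{Denominators}

\begin{theorem}\label{thDen}
For every $n\ge2$ there is an irreducible rational set $X$ with the following property. If $X$ is a linear combination of birecurrent sets with coefficients in a subring $\Lambda$ of $\Q$, then $1/n\in\Lambda$.
\end{theorem}

The proof relies on a uniqueness statement. For a set of words $F$, let $B_F$ be the $\Q$-span of the birecurrent sets $Y$ such that $F(Y)=F$.

\begin{lemma}\label{lemDirect}
The sum of the spaces $B_F$ is direct.
\end{lemma}

\begin{proof}
Let $Y$ be birecurrent, with a presentation $(x,\nu,G,P)$, and let $W$ be a nonzero invariant subspace of $V_{\underline Y}$. If $w\notin F(Y)$, then $W\cdot w=0$. If $w$ is a factor of $w'\in Y$, then~\eqref{eqPower} gives $(S,v(xw')^d)=(S,v)$ for all $S\in W$ and all words $v$, so that $W\cdot w\ne0$.

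Thus $B_F$ is contained in a sum of irreducible modules, each annihilated by exactly the words outside $F$. Modules arising from different sets $F$ are not isomorphic, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thDen}]
Let $C$ be an alphabet of $n+1$ letters, and fix $a\ne b$ in $C$. Call a word on $C$ \emph{reduced} if it has no two equal consecutive letters. Let $L$ be the set of reduced words which begin with $a$ and end with $b$. For $c,e\in C$, the set $Z_{c,e}=\{u\in C^*\mid cue\text{ is reduced}\}$ is recognized by the strongly connected automaton which remembers the last letter. Its reversal is $Z_{e,c}$, so it is birecurrent.

Put $\alpha_c=\frac1n-\delta_{c,a}$ and $\beta_e=\frac1n-\delta_{e,b}$. For every letter $g$, we have $\sum_{c\ne g}\alpha_c=\delta_{g,a}$ and $\sum_{e\ne g}\beta_e=\delta_{g,b}$. Evaluating on nonempty words and then on the empty word, we find
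\begin{equation}\label{eqL}
\underline L=\sum_{c,e}\alpha_c\beta_e\,\underline{Z_{c,e}}-\frac1n\,\underline{\{1\}}.
\end{equation}
So the component of $\underline L$ in $B_{\{1\}}$ has coefficient $-1/n$.

To obtain an irreducible set, take a new letter $y$ and the morphism $\theta(c)=yc$, and put $X=y^{-1}\theta(L)$. Consider the strongly connected automaton with states $c$ and $c'$ for $c\in C$, and transitions
\[
c\cdot y=c',\qquad c'\cdot e=e\quad(e\in C,\ e\ne c).
\]
Let $F$ be the set of labels of its paths. In a word of $F$, the letter $y$ alternates with the letters of $C$. The set $y^{-1}\theta(Z_{c,e})$ is recognized with initial state $c'$ and terminal states $C\setminus\{e\}$. The latter form the domain of the word $ye$, of rank $1$, so this set is birecurrent. By~\eqref{eqL}, the set $X$ is the combination of these sets with coefficients $\alpha_c\beta_e$. Hence $\underline X\in B_F$, and $\underline X$ is recognized by the linear representation of the automaton, with initial vector $\sum\alpha_cc'$ and terminal vector $\sum\beta_e1_{C\setminus\{e\}}$.

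This representation is irreducible. Indeed, applying $y$ if necessary, a nonzero invariant subspace contains a vector with a nonzero component on the states $c'$. The matrix $(1-\delta_{c,e})$ is invertible, so some letter $e$ sends this vector to a nonzero multiple of the state $e$. By strong connectedness the subspace contains all states. Thus $X$ is irreducible.

Suppose that $\underline X=\sum k_j\underline{Y_j}$, with $k_j\in\Lambda$ and $Y_j$ birecurrent. By Lemma~\ref{lemDirect} we may assume that $F(Y_j)=F$ for all $j$. Consider an index $j$ such that $Y_j$ contains a word $w$ of $y^{-1}\theta(C^+)$, and take a presentation of $Y_j$, with $x$ and $d$ as in~\eqref{eqPower}. The word $(wx)^dw$ is in $Y_j$, so $x$ begins and ends with $y$. Write $(wx)^d=sy$. Then $Y'=s^{-1}Y_j$ is birecurrent and $y^{-1}Y'=Y_j$.

For $v\in Y'$, the word $sv(xw)^d$ is in $Y_j\subset F$. Since $s$ ends with a letter of $C$ and $x$ begins with $y$, this forces $v\in\theta(C^*)$. The set $Z_j=\theta^{-1}(Y')$ is therefore birecurrent. To see this, note that $(\theta(u)v)^{-1}Y'=Y'$ implies $v\in\theta(C^*)$, and likewise on the other side. Moreover $Z_j$ contains a nonempty word.

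Evaluating the relation $\underline X=\sum k_j\underline{Y_j}$ on $y^{-1}\theta(C^+)$, and summing only over the indices just considered, we obtain
\[
\underline L=\sum_j k_j\underline{Z_j}+k\,\underline{\{1\}}
\]
for some number $k$. The value on the empty word shows that $k\in\Lambda$. By~\eqref{eqL} and Lemma~\ref{lemDirect}, we have $k=-1/n$.
\end{proof}

\begin{corollary}\label{corSharp}
Statement {\rm(i)} of Theorem~\ref{thMain} becomes false if the multiplicities are required to be prime to a given prime $\ell$. In particular, no finite set of multiplicities suffices. Statement {\rm(ii)} becomes false if the $p$-fold symmetric difference is omitted.
\end{corollary}

\begin{proof}
Let $\Lambda$ be the ring of fractions with denominator prime to $\ell$, and consider the sets which are $\Lambda$-linear combinations of birecurrent sets. They include the group sets, and they are closed under proper difference and under uniform unions of multiplicity prime to $\ell$. By Theorem~\ref{thSpan} and Lemma~\ref{lemDirect}, such a subset of $C^*$ is a $\Lambda$-linear combination of birecurrent subsets of $C^*$. The family is then closed under return substitution, by linearity and Proposition~\ref{propBirec}. It does not contain the set of Theorem~\ref{thDen} for $n=\ell$.

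Without the $p$-fold symmetric difference, the operations in (ii) only produce sets which are completely reducible over $\Q$. Take distinct letters $a,z_1,\ldots,z_p$. The set $X=\bigcup_j(az_j)^+a$ is the $p$-fold symmetric difference of the elementary sets $(az_j)^*a$, so it is completely reducible in characteristic $p$. Over $\Q$, the series $\underline X+p\,\underline{\{a\}}$ is completely reducible. The set $\{a\}$ is not, since its syntactic algebra is $\Q[a]/(a^2)$. Hence $X$ is not completely reducible over $\Q$.
\end{proof}

\end{document}
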